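\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\st}{\rho_{\rm st}}

\title{A short proof of the quasi-potential formula for conservation laws with boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bahadoran proved that, for a concave conservation law on an interval, the quasi-potential of the entropy-production action is a generalized Derrida--Lebowitz--Speer functional, and that it is attained in finite time outside the maximal current phase. We give a short proof, for all boundary data and all measurable profiles. The nonlocal part of the functional is written in terms of minima of the height function. These are controlled by a single test function in the shock regime, and by following a straight line in the rarefaction regime. No structure theory for non-entropic solutions is needed in the bulk.
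\end{abstract}

\section{Introduction}

Fix $K>0$ and a flux $f\in C^2([0,K])$ with $f(0)=f(K)=0$ and $f''<0$. This paper concerns the equation
\begin{equation}\label{law}
\partial_t\rho+\partial_xf(\rho)=0,\qquad x\in(0,1),
\end{equation}
driven by reservoirs of densities $\rho_l,\rho_r\in[0,K]$, which act through the boundary conditions of Bardos, le Roux and N\'ed\'elec (BLN, \cite{bln}). It is the hydrodynamic equation of the open asymmetric exclusion process and of similar models. Deviations from it are measured by an action $I$, which charges a weak solution for entropy produced with the wrong sign, in the bulk \cite{jen,var,bbmn} and at the boundary \cite{bd}. The quasi-potential $V[u]$ is the least action needed to reach a profile $u$ from a stationary state.

Derrida, Lebowitz and Speer \cite{dls} found the stationary rate function of the open exclusion process; see \cite{bz,hy} for rigorous derivations from the invariant measure. On the dynamical side, the quasi-potential was computed on the torus in \cite{bcm}, and with boundaries at positive viscosity in \cite{bgl,bdgjl}. For \eqref{law}, Bahadoran \cite[Theorem 2.2]{bah} proved that $V$ equals a generalization $S$ of the functional of \cite{dls}, and that finite time suffices outside the maximal current phase. We know of no other proof. For $\rho_l<\rho_r$, his proof of $S\le V$ uses the structure theorem of \cite{dow1}, a mollified functional, and separate blow-up arguments at shocks, antishocks, points of vanishing mean oscillation and boundary points. His proof of $S\ge V$ uses inductions over time steps, a Hopf--Lax formula with time-dependent boundary data, and earlier results on long-time behaviour.

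We prove the same theorem without these tools. An entropy balance reduces it to a statement about minima of the height function $H$, where $\partial_xH=\rho$. For $\rho_l<\rho_r$, we bound the growth of the minimum by testing the entropy production against a function of $H$, so that the minimum point never has to be followed. For $\rho_l\ge\rho_r$, the nonlocal part of $S$ splits over density levels, and each level is handled by one straight line. In both regimes, a path is shown to be optimal by comparing its height function with explicit planes.

Several ideas come from earlier work. The entropy balance and the use of space-time reversal are in \cite{bcm,bah}. The optimal paths are those found in \cite{bah}, and the convex envelope in Section \ref{sec-fan} goes back to \cite{dls}. Proposition \ref{prop-shock} is related to Leger's contraction of relative entropy up to a shift \cite{leg}, and Lemma \ref{lem-point}(i) is his monotonicity of the normalized entropy flux. Estimates of that type for non-entropic solutions, with an error $C\mu^+$ in terms of the entropy production $\mu$, were obtained in \cite{cl,clm} by constructing a shift. Here the constant must be $1$, and no shift is constructed. Testing the entropy production with a function of the potential near its minimum is an idea of \cite{dow2}. We do not reprove the classification of \emph{all} minimizers, which is the subject of two further theorems of \cite{bah}.

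Section \ref{sec-set} fixes the notation and states the theorem. Sections \ref{sec-shock} and \ref{sec-fan} treat the two regimes. Each begins with the entropy computation and then proves the two inequalities.

\section{The setting and results}\label{sec-set}

Let $\rho^*$ be the maximum point of $f$, and let $v\mapsto\bar v$ be the decreasing involution of $[0,K]$ with $f(\bar v)=f(v)$. Fix $h\in C^2([0,K])$ with $h''>0$. The symmetry assumption of \cite{bah}, in force throughout, is that
\[
\nu(dv):=h''(v)\,dv\quad\text{is invariant under }v\mapsto\bar v .
\]
Integrals $\int_r^{r'}$ are oriented. The relative entropy and its flux are
\[
h(\rho|r)=\int_r^\rho(\rho-v)\,\nu(dv),\qquad
g(\rho|r)=\int_r^\rho\big(f(\rho)-f(v)\big)\,\nu(dv).
\]
A \emph{profile} is a measurable map $(0,1)\to[0,K]$. A \emph{path} is a measurable map $\rho:(-\infty,0)\times(0,1)\to[0,K]$, and $\rho(t)$ is its profile at time $t$. We set
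\[
a=\bar\rho_r,\qquad b=\bar\rho_l,
\]
so that $a<b$ exactly when $\rho_l<\rho_r$.

\medskip\noindent\textbf{Dynamical functional: bulk part.}
For a convex $\eta\in C^2([0,K])$ and $q'=\eta'f'$, put $\mu_\eta=\partial_t\eta(\rho)+\partial_xq(\rho)$, and write $\mu=\mu_h$. Let $\mathcal E$ be the set of weak solutions of \eqref{law} for which every $\mu_\eta$ is a measure, finite on $(s,0)\times(0,1)$ for every $s<0$. On $\mathcal E$ one has $\mu_\eta=\int\eta''(v)\,m(v)\,dv$ for a family of signed measures $m(v)$, see \cite{bbmn}. The bulk action is
\[
I^0_{(s,t)}=\int_0^K m(v)^+\big((s,t)\times(0,1)\big)\,\nu(dv).
\]

\noindent\textbf{Dynamical functional: boundary part.}
By \cite{pan}, every $\rho\in\mathcal E$ has traces $\rho^0(t)$ and $\rho^1(t)$ at $x=0$ and $x=1$, as essential limits in $L^1_{loc}(dt)$. Define
\begin{gather*}
q_v(\rho,r)=\big(1_{r<v<\rho}-1_{\rho<v<r}\big)\big(f(\rho)-f(v)\big),\\
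i^l(\rho)=\int_0^K q_v(\rho,\rho_l)^+\,\nu(dv),\qquad
i^r(\rho)=\int_0^K q_v(\rho,\rho_r)^-\,\nu(dv).
\end{gather*}
The action is $+\infty$ outside $\mathcal E$, and on $\mathcal E$ it is
\[
I_{(s,t)}=I^0_{(s,t)}+\int_s^t\big[i^l(\rho^0)+i^r(\rho^1)\big]\,d\tau .
\]
Let $J_{(s,t)}$ be the same expression with $\mu^+((s,t)\times(0,1))$ in place of $I^0_{(s,t)}$. It is defined on the class $\mathcal W\supset\mathcal E$ of weak solutions that have traces and for which $\mu$ is finite on bounded time intervals. We have $I\ge J$. Equality holds if all the $m(v)$ are nonnegative on one set and nonpositive on its complement.

\medskip\noindent\textbf{Stationary set.}
The set $\mathcal S$ of stationary states is as follows \cite{bah}. If $\rho_l\ge\rho_r$, it consists of the constant $\st$ that maximizes $f$ on $[\rho_r,\rho_l]$. The \emph{maximal current (MC) phase} is the case $\rho_l\ge\rho^*\ge\rho_r$. If $\rho_l<\rho_r$ and $f(\rho_l)\ne f(\rho_r)$, it consists of the one of the constants $\rho_l,\rho_r$ with the smaller flux. If $\rho_l<\rho_r$ and $f(\rho_l)=f(\rho_r)$, it consists of the shocks $\rho_l1_{(0,y)}+\rho_r1_{(y,1)}$, $y\in[0,1]$.

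\medskip\noindent\textbf{Static functional.}
Let
\[
\kappa(r)=\int_0^r(\bar v-v)\,\nu(dv),\qquad \psi(\rho,r)=h(\rho|r)+\kappa(r).
\]
These are the functions $K(r)$ and $h(\rho)-\rho h'(r)+k(r)$ of \cite{bah}, up to a common constant that cancels below. If $\rho_l<\rho_r$, set
\[
S[u]=\min_{y\in[0,1]}\Big\{\int_0^y\psi(u,\rho_l)\,dx+\int_y^1\psi(u,\rho_r)\,dx\Big\}-\kappa(\rho_l)\wedge\kappa(\rho_r).
\]
If $\rho_l\ge\rho_r$, set
\[
S[u]=\sup_F\int_0^1\psi(u,F)\,dx-\max_{[\rho_r,\rho_l]}\kappa ,
\]
where $F$ ranges over nonincreasing functions $(0,1)\to[\rho_r,\rho_l]$. Since $\partial_r\psi(\rho,r)=h''(r)(\bar r-\rho)$, the invariance of $\nu$ gives
\begin{equation}\label{psi}
\psi(\rho,r)=\psi(\rho,\rho_r)+\int_a^{\bar r}(\rho-v)\,\nu(dv).
\end{equation}

The functional $S$ is continuous in $L^1$, nonnegative, and zero on $\mathcal S$. Continuity is clear. Next, $\kappa$ increases on $[0,\rho^*]$ and $\kappa(\bar r)=\kappa(r)$, so $\kappa$ is an increasing function of $f$. This settles the case $\rho_l<\rho_r$. If $\rho_l\ge\rho_r$, the choice $F\equiv\st$ gives
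\begin{equation}\label{coercive}
S[u]\ge\int_0^1h(u|\st)\,dx .
\end{equation}
Moreover $\psi(\st,\cdot)$ is maximal on $[\rho_r,\rho_l]$ at the point closest to $\overline{\st}$. This point is $\st$, so $S[\st]=0$.

\medskip\noindent\textbf{Quasi-potential.}
Let $\mathcal R[u]$ be the set of paths that converge in $L^1$ to $u$ as $t\to0$, and to an element of $\mathcal S$ as $t\to-\infty$. Let $\mathcal R_T[u]$ consist of those which equal that element for all $t\le T$. Denote by $V[u]$ and $V_T[u]$ the infima of $I_{(-\infty,0)}$ over these two sets.

\begin{theorem}[Bahadoran \cite{bah}]\label{main}
For all $\rho_l,\rho_r\in[0,K]$ and every profile $u$, we have $V[u]=S[u]$, and the infimum is attained. Outside the MC phase it is attained in $\mathcal R_T[u]$ for some $T<0$, so that $S[u]=\min_{T<0}V_T[u]$.
\end{theorem}

\noindent\emph{Remark.} We prove $S[u]\le J_{(-\infty,0)}$ on all of $\mathcal W\cap\mathcal R[u]$. Our optimal paths satisfy $I=J$ and are locally of bounded variation, by Oleinik's estimate. The theorem therefore also holds for the other bulk functionals allowed in \cite{bah}, and for the single-entropy action $J$ on $\mathcal W$. We do not prove that finiteness of $\mu$ alone yields boundary traces.

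\medskip\noindent\textbf{Reflection.}
The change $\rho(t,x)\mapsto K-\rho(t,1-x)$, with new data $f(K-\cdot)$, $h(K-\cdot)$ and $(K-\rho_r,K-\rho_l)$, preserves $I$, $J$, $S$ and $\mathcal S$. It exchanges the two boundaries. We call it \emph{reflection}.

\medskip\noindent\textbf{Height function.}
A weak solution has a Lipschitz \emph{height function} $H$ on the closed strip, unique up to a constant, with $\partial_xH=\rho$ and $\partial_tH=-f(\rho)$. If traces exist, then $\frac{d}{dt}H(t,i)=-f(\rho^i(t))$ for $i=0,1$. The height function of a constant solution $v$ is called a \emph{plane of slope $v$}. We put
\[
H_v(t,x)=H(t,x)-vx+f(v)t
\]
and record two elementary facts.

\begin{itemize}
\item[(M)] \emph{$H_v$ is nondecreasing in time along every segment of velocity $f'(v)$.} Indeed, by concavity, $\partial_tH_v+f'(v)\partial_xH_v=f(v)+f'(v)(\rho-v)-f(\rho)\ge0$ a.e. This gives the claim on almost every segment, and continuity gives it on all.
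\item[(C)] \emph{Let $W\ge0$ be Lipschitz and let $\partial_xW$ have traces. For a.e.\ $t$ with $W(t,0)=0$, we have $\frac d{dt}W(t,0)=0$, and the trace of $\partial_xW$ at $0$ is nonnegative. The same holds at $x=1$, with a nonpositive trace.} Indeed, such a $t$ minimizes $W(\cdot,0)$, and $[W(t,x)-W(t,0)]/x$ converges to the trace in $L^1_{loc}(dt)$ as $x\to0$.
\end{itemize}

\section{The case $\rho_l<\rho_r$}\label{sec-shock}

\subsection{Analysis of entropy production}

We start with a balance that holds for all $\rho_l,\rho_r$. Let $J^*$ collect the parts of the entropy production that $J$ does not charge:
\begin{gather*}
J^*_{(s,t)}=\mu^-\big((s,t)\times(0,1)\big)+\int_s^t\big[j^l(\rho^0)+j^r(\rho^1)\big]\,d\tau,\\
j^l(\rho)=\int_0^Kq_v(\rho,\rho_l)^-\,\nu(dv),\qquad j^r(\rho)=\int_0^Kq_v(\rho,\rho_r)^+\,\nu(dv).
\end{gather*}

\begin{lemma}\label{lem-bal}
Let $\rho_l,\rho_r$ be arbitrary. Then
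\begin{align}
j^l(\rho)&=\int_{\{b<v<\rho^*\}}\big(f(\rho)-f(v)\big)^+d\nu+1_{\rho>\rho^*}\int_0^b\big(f(v)-f(\rho)\big)^+d\nu,\label{jl}\\
j^r(\rho)&=\int_{\{\rho^*<v<a\}}\big(f(\rho)-f(v)\big)^+d\nu+1_{\rho<\rho^*}\int_a^K\big(f(v)-f(\rho)\big)^+d\nu.\label{jr}
\end{align}
For a path $\rho\in\mathcal W$, set
\[
A(t)=\int_0^1h(\rho(t,x)|\rho_r)\,dx-\int_a^bH_v(t,0)\,\nu(dv).
\]
Then $A(t)-A(s)=J_{(s,t)}-J^*_{(s,t)}$ for a.e.\ $s<t$. This holds for all $s<t\le0$ if $\rho$ is continuous in time with values in $L^1$.
\end{lemma}

\begin{proof}
If $f(v)>f(\rho)$, then $v<\rho$ is equivalent to $\rho>\rho^*$. If $f(\rho)>f(v)$, then $\rho<v$ is equivalent to $v>\rho^*$. Hence
\[
q_v(\rho,\rho_l)^-=1_{\rho^*<v<\rho_l}\big(f(\rho)-f(v)\big)^++1_{\rho>\rho^*}1_{v>\rho_l}\big(f(v)-f(\rho)\big)^+ .
\]
The substitution $v\mapsto\bar v$ gives \eqref{jl}, and reflection gives \eqref{jr}.

Since $\rho$ is a weak solution, $\mu=\partial_th(\rho|r)+\partial_xg(\rho|r)$ for every constant $r$. Take $r=\rho_r$ and integrate over $(s,t)\times(0,1)$. The first term of $A$ changes by $\mu((s,t)\times(0,1))+\int_s^t[g(\rho^0|\rho_r)-g(\rho^1|\rho_r)]\,d\tau$. The second term, with its minus sign, has time derivative
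\[
\int_a^b\big(f(\rho^0)-f(v)\big)d\nu=\int_{\rho_l}^{\rho_r}\big(f(\rho^0)-f(v)\big)d\nu=g(\rho^0|\rho_l)-g(\rho^0|\rho_r).
\]
Add the two, and use $g(\cdot|\rho_l)=i^l-j^l$ and $-g(\cdot|\rho_r)=i^r-j^r$.
\end{proof}

Now let $\rho_l<\rho_r$, and let $c\in(a,b)$ be the barycenter of $\nu$ restricted to $(a,b)$. Define the Lipschitz functions
\[
U(t,x)=\int_a^bH_v(t,x)\,\nu(dv),\qquad N(t)=\min_{x\in[0,1]}U(t,x).
\]
Their role comes from \eqref{psi}, which gives $S[\rho(t)]=A(t)+N(t)+\text{const}$. By Lemma \ref{lem-bal},
\begin{equation}\label{balance}
J_{(s,t)}-\big(S[\rho(t)]-S[\rho(s)]\big)=J^*_{(s,t)}-\big(N(t)-N(s)\big).
\end{equation}
So the theorem is a matter of comparing the increments of $N$ with $J^*$. Write $h_r=h(\rho|r)$ and $g_r=g(\rho|r)$ for $r=a,b$. Then
\begin{equation}\label{gradU}
\partial_xU=\nu((a,b))\,(\rho-c)=h_a-h_b,\qquad
\partial_tU=\int_a^b\big(f(v)-f(\rho)\big)d\nu=g_b-g_a .
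\end{equation}
In particular, $U(t,\cdot)$ and $x\mapsto H(t,x)-cx$ have the same minimum points. By Jensen's inequality,
\begin{equation}\label{jensen}
\int_a^b\big(f(v)-f(c)\big)d\nu<0 .
\end{equation}

\begin{lemma}\label{lem-point}
Let $\rho\in[0,K]$.

(i) $h_bg_a\ge h_ag_b$.

(ii) The integral $\int_a^b(f(v)-f(\rho))\,d\nu$ is at most $j^l(\rho)$ if $\rho\ge c$, and at most $j^r(\rho)$ if $\rho\le c$.
\end{lemma}

\begin{proof}
(i) Both sides vanish if $\rho\in\{a,b\}$. Otherwise $g_r/h_r$ is the mean of the slope $(f(\rho)-f(v))/(\rho-v)$ over the interval between $r$ and $\rho$, with weight $|\rho-v|\,\nu(dv)$. The slope decreases in $v$. Passing from $r=a$ to $r=b$ removes points on the left of this interval, adds points on its right, or both. So the mean does not increase.

(ii) Let $\rho\ge c$. If $\rho>\rho^*$, use the second term of \eqref{jl}. If $\rho\le\rho^*$, then $f(\rho)\ge f(c)$ and the integral is negative by \eqref{jensen}. The case $\rho\le c$ follows by reflection.
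\end{proof}

\subsection{$S\le V$}\label{sub-lower}

\begin{proposition}\label{prop-shock}
For $\rho\in\mathcal W$ and $s<t<0$, we have $N(t)-N(s)\le J^*_{(s,t)}$.
\end{proposition}

\begin{proof}
For $\tau\in[s,t]$ let $n(\tau)=\min_{[\tau,t]}N$. This function is Lipschitz, nondecreasing, and locally constant where $n<N$. Also $N(t)-N(s)\le\int_s^tn'$. Put $W=U-n\ge0$. Let $Z$ be the set of $\tau\in(s,t)$ with $W(\tau,0)=0$ or $W(\tau,1)=0$, and let $O=(s,t)\setminus Z$, an open set.

\emph{Times in $Z$.} By (C) and \eqref{gradU}, for a.e.\ $\tau$ with $W(\tau,0)=0$ we have $\rho^0\ge c$ and $n'=\int_a^b(f(v)-f(\rho^0))\,d\nu$. Thus $n'\le j^l(\rho^0)$ by Lemma \ref{lem-point}(ii). The same argument applies at $x=1$, so
\[
\int_Zn'\le\int_s^t\big[j^l(\rho^0)+j^r(\rho^1)\big]\,d\tau .
\]

\emph{Times in $O$.} Take $\theta\in C^1_c(O)$ with $0\le\theta\le1$. Take $\varepsilon>0$ so small that $W(\tau,0)>\varepsilon$ and $W(\tau,1)>\varepsilon$ on the support of $\theta$. Set
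\[
\Phi=(1-W/\varepsilon)^+ .
\]
By \eqref{gradU} and Lemma \ref{lem-point}(i), almost everywhere,
\[
h_a\,\partial_t\Phi+g_a\,\partial_x\Phi
=\varepsilon^{-1}1_{W<\varepsilon}\big(h_bg_a-h_ag_b+n'h_a\big)
\ge n'\,\varepsilon^{-1}1_{W<\varepsilon}\,h_a\ge0 .
\]
If $\theta(\tau)n'(\tau)>0$, then $n(\tau)=N(\tau)$, so $W(\tau,y)=0$ for some $y$. Since $h_a\ge h_a-h_b=\partial_xW$,
\[
\int_0^1\varepsilon^{-1}1_{W<\varepsilon}\,h_a\,dx\ge-\int_y^1\partial_x\Phi\,dx=1 .
\]
The function $\theta\Phi$ is Lipschitz, has compact support in the open strip, and takes values in $[0,1]$. Testing $\mu=\partial_th_a+\partial_xg_a$ against it gives
\[
\mu^-\big((s,t)\times(0,1)\big)\ge-\int\theta\Phi\,d\mu\ge\int\theta n'\,d\tau+\iint\theta'\Phi h_a\,dx\,d\tau .
\]
As $\varepsilon\to0$, $\Phi$ tends to the indicator of $\{W=0\}$, and this set is Lebesgue null. Indeed, $\nabla W=0$ a.e.\ on it, which by \eqref{gradU} and \eqref{jensen} would force $\rho=c$ and $n'<0$. So the last integral tends to $0$. Letting $\theta\uparrow1_O$ gives $\int_On'\le\mu^-((s,t)\times(0,1))$.
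\end{proof}

Let $\rho\in\mathcal W\cap\mathcal R[u]$. By the proposition and \eqref{balance}, $S[\rho(t)]-S[\rho(s)]\le J_{(s,t)}$ for a.e.\ $s<t$. Let $s\to-\infty$ and $t\to0$. Since $S$ is continuous and vanishes on $\mathcal S$, we get $S[u]\le J_{(-\infty,0)}\le I_{(-\infty,0)}$. Hence $S\le V\le V_T$.

\subsection{$S\ge V$ and existence of a minimizer}

In either regime it suffices to find a path in $\mathcal E\cap\mathcal R[u]$, continuous in time with values in $L^1$, such that
\begin{equation}\label{goal}
I=J\qquad\text{and}\qquad J^*_{(t,0)}\le N(0)-N(t)\quad\text{for all }t<0 .
\end{equation}
Outside the MC phase, it must also be stationary for sufficiently negative $t$. Indeed, \eqref{balance} then gives $I_{(t,0)}\le S[u]-S[\rho(t)]\le S[u]$ for all $t<0$.

We first collect some tools, valid for all $\rho_l,\rho_r$. A weak solution is \emph{anti-entropic} in an open set if $\mu_\eta\ge0$ there for all convex $\eta$. Let $C_0(t),C_1(t)\in[0,f(\rho^*)]$ be measurable. A \emph{backward solution} on $(-\infty,t_1]$ with \emph{capacities} $C_0,C_1$ is an anti-entropic solution, continuous in time with values in $L^1$, whose traces satisfy for a.e.\ $t$
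\begin{equation}\label{cap}
\begin{aligned}
f(\rho^0)&\le C_0,\quad\text{with equality if }\rho^0>\rho^*,\\
f(\rho^1)&\le C_1,\quad\text{with equality if }\rho^1<\rho^*.
\end{aligned}
\end{equation}
This says exactly that $\rho(t_1-t,1-x)$ is an entropy solution with BLN data $d_1\le\rho^*$ on the left and $d_0\ge\rho^*$ on the right, where $f(d_i)=C_i$. Two classical results on entropy solutions thus take the following form.

\begin{theorem}\label{classical}
(i) \emph{(Existence \cite{bln,otto}, with traces \cite{pan}.)} For all capacities and every profile, there is a backward solution equal to that profile at time $t_1$.

(ii) \emph{(Lax--Oleinik formula \cite[Chapter 11]{daf}.)} A weak solution is anti-entropic in an open set if and only if the following holds, with $\varepsilon>0$ locally uniform. From each point there starts a forward segment of duration $\varepsilon$ and velocity $f'(v)$, for some $v\in[0,K]$, on which $H_v$ is constant.
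\end{theorem}

In view of (M), statement (ii) is the Hopf--Lax formula, read backward in time and localized by finite speed of propagation.

A backward solution has $m(v)\ge0$, so $\mu^-=0$ and $I=J$. Its measures $\mu_\eta$ are finite on bounded time intervals, as one sees by testing with cutoffs whose gradients are bounded in $L^1$. If $C_0\ge f(b\wedge\rho^*)$ and $C_1\ge f(a\vee\rho^*)$, then \eqref{cap} makes the second terms of \eqref{jl} and \eqref{jr} vanish, and
\begin{equation}\label{capcost}
j^l(\rho^0)\le\int_{\{b<v<\rho^*\}}\big(C_0-f(v)\big)^+d\nu,\qquad
j^r(\rho^1)\le\int_{\{\rho^*<v<a\}}\big(C_1-f(v)\big)^+d\nu .
\end{equation}

\begin{lemma}\label{lem-comp}
Let $\rho$ be a backward solution on $(-\infty,t_1]$ with height function $H$. Let $\gamma$ be a weak solution with traces and with height function $E$. Assume that $E\le H$ at time $t_1$. Assume also, for $i=0,1$, that $f(\gamma^i)\le C_i$ for a.e.\ $t$ such that $E(t,i)>H(t,i)$. Then $E\le H$ for all $t\le t_1$.
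\end{lemma}

\begin{lemma}\label{lem-relax}
Let $r<\rho^*$, and let $\rho$ be a backward solution on $(-\infty,t_1]$ with $C_0=f(\rho^*)$ and $C_1=f(r)$. Then $\rho(t)\equiv r$ for sufficiently negative $t$. If $x\mapsto H(t_1,x)-zx$ is minimal at $x=1$ for some $z\in(r,\bar r)$, then $\rho^1=r$ for a.e.\ $t<t_1$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem-comp}]
The function $D(t)=\min_x(H-E)(t,x)$ is Lipschitz and $D(t_1)\ge0$. It is enough to show that $D'\le0$ a.e.\ on $\{D<0\}$.

Suppose the minimum is attained at an interior point. Along the segment given by Theorem \ref{classical}(ii), $H-E=H_v-E_v$ is nonincreasing, by (M) applied to $E$. So $D'(t)\le0$ if the derivative exists.

For a.e.\ $t$ at which the minimum is attained at $x=0$, fact (C) applied to $H-E-D$ gives $D'=f(\gamma^0)-f(\rho^0)$ and $\gamma^0\le\rho^0$. If $\rho^0\le\rho^*$, then $f(\gamma^0)\le f(\rho^0)$ by monotonicity. If $\rho^0>\rho^*$, then $f(\rho^0)=C_0\ge f(\gamma^0)$. The point $x=1$ is treated by reflection.
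\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-relax}]
Fix $z\in(r,\bar r)$, and let $P$ be the plane of slope $z$ that touches $H(t_1,\cdot)$ from below. The function $(H-P)(t,1)$ is nonnegative at $t_1$, and its derivative is at least $f(z)-f(r)>0$. So it vanishes at exactly one time $t_2\le t_1$. Under the last hypothesis of the lemma, $t_2=t_1$.

Let $Q$ be the plane of slope $r$ with $Q(t_2,1)=H(t_2,1)$, and let $E=P\wedge Q$. At $x=1$ we have $E\le P\le H$ for $t_2\le t\le t_1$. For $t<t_2$ we have $E=Q$ near $x=1$, with flux $f(r)=C_1$. Lemma \ref{lem-comp} gives $H\ge E$. On the other hand, $f(\rho^1)\le f(r)$ gives $H(t,1)\le Q(t,1)$ for $t\le t_2$. So $H=Q=E$ on this half-line, and (C) gives $\rho^1\le r$ and $f(\rho^1)=f(r)$ there. Thus $\rho^1=r$ for a.e.\ $t<t_2$.

For sufficiently negative $t$, we have $E=Q$ on all of $[0,1]$, so $H\ge Q$. Moreover the line of velocity $f'(r)>0$ from $(t,x)$ reaches $x=1$ before time $t_2$, so (M) gives $H\le Q$. Hence $\rho(t)\equiv r$.
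\end{proof}

We return to $\rho_l<\rho_r$. Let $H(0,x)=\int_0^xu$, and let $y$ minimize $H(0,x)-cx$. Put
\[
\sigma=\frac{f(b)-f(a)}{b-a},\qquad y_t=y+\sigma t .
\]
By reflection we may assume that $\sigma\le0$, and that $y>0$ if $\sigma=0$. Let $t_1=\sup\{t\le0:y_t\ge1\}\in[-\infty,0]$. Then $0<y_t<1$ for $t_1<t<0$. Denote by $\Gamma$ the line $x=y_t$.

\medskip\noindent\textbf{Construction for $t_1\le t\le0$.}
Let $\hat\rho$ be the backward solution ending at $u$ with capacities $C_0=f(b\wedge\rho^*)$ and $C_1=f(a\vee\rho^*)$. Let $\hat H$ be its height function, with $\hat H(0,\cdot)=H(0,\cdot)$. Define
\[
P_v(t,x)=H(0,y)+v(x-y)-f(v)t,\qquad
B=\max_{v\in[0,a]\cup[b,K]}P_v,\qquad H=\hat H\wedge B .
\]
At time $0$ we have $B=H(0,y)+K(x-y)^+\ge\hat H$, so the notation is consistent. Since $P_c\le\hat H$ at time $0$ and $f(c)\le C_0\wedge C_1$, Lemma \ref{lem-comp} gives $\hat H\ge P_c$.

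For $t<0$, the function $v\mapsto P_v(t,x)$ is strictly concave. Its maximizer $w(t,x)$ on $[0,K]$ solves $f'(w)=(x-y)/t$, with truncation at $0$ and $K$. Since $P_a=P_b$ on $\Gamma$, the function $B$ is the height function of
\[
\beta=w\wedge a\quad\text{to the left of }\Gamma,\qquad \beta=w\vee b\quad\text{to the right of }\Gamma .
\]
Off $\Gamma$ this solution is locally Lipschitz, so it produces no entropy. Near $\Gamma$ we have $a<w<b$, so $\beta$ is the shock $(a,b)$. For $t_1<t<0$ we have $\beta^0\le a\wedge\rho^*$ and $\beta^1\ge b\vee\rho^*$, so $\beta$ satisfies \eqref{cap}.

The gradient of $H$ is a.e.\ that of $\hat H$ or that of $B$. So $\rho=\partial_xH$ is a weak solution with $(\rho-\hat\rho)(\rho-\beta)=0$. It is continuous in time with values in $L^1$, because taking minima is continuous in $W^{1,1}(0,1)$. We now compute $J^*$ for $t_1<t<0$.

\begin{itemize}
\item Off $\Gamma$, $\rho$ is anti-entropic. Indeed, start from any point and take the segment of Theorem \ref{classical}(ii) for the smaller of $\hat H$ and $B$ at that point. Along it $H_v$ never exceeds its initial value, so it is constant by (M).
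\item On $\Gamma$ we have $B=P_a<P_c\le\hat H$ by strict concavity. So $\rho$ is the shock $(a,b)$ near $\Gamma$, and along $\Gamma$
\[
m(v)=-1_{a<v<b}\,\big[f(v)-f(a)-\sigma(v-a)\big]\,dt\le0 .
\]
With the cutoff argument above, this shows that all $\mu_\eta$ are finite on bounded time intervals and that $I=J$.
\item Each trace of $\rho$ equals, at a.e.\ time, that of $\hat\rho$ or that of $\beta$. So it satisfies \eqref{cap}, and $j^l(\rho^0)=j^r(\rho^1)=0$ by \eqref{capcost}.
\end{itemize}

Finally, $H\ge P_c\wedge(P_a\vee P_b)$, with equality on $\Gamma$. It follows that $H(t,x)-cx$ is minimal at $x=y_t$ for $t_1\le t\le0$. Hence $N(t)=U(t,y_t)$. Since $H=P_a$ on $\Gamma$,
\[
N(0)-N(t)=|t|\int_a^b\big[f(v)-f(a)-\sigma(v-a)\big]\,d\nu=J^*_{(t,0)} .
\]

If $t_1=-\infty$, then $\sigma=0$ and $(a,b)=(\rho_l,\rho_r)$. For sufficiently negative $t$, $w(t,\cdot)$ is uniformly close to $\rho^*\in(a,b)$, and $B=P_a\vee P_b<P_c\le\hat H$ on $[0,1]$. Then $\rho(t)=\rho_l1_{(0,y)}+\rho_r1_{(y,1)}\in\mathcal S$, and the construction is complete.

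\medskip\noindent\textbf{Construction for $t<t_1$.}
Suppose $t_1>-\infty$. Since $f(a)\ge f(b)$, we have $\rho_l\le a<c<b=\bar\rho_l$, and so $\rho_l<\rho^*<b$. Continue $\rho$ by the backward solution ending at $\rho(t_1)$ with $C_0=f(\rho^*)$ and $C_1=f(\rho_l)$. By continuity in $L^1$, no entropy is produced on the line $t=t_1$. So the whole path lies in $\mathcal E$ and has $I=J$.

We saw that $H(t_1,x)-cx$ is minimal at $y_{t_1}=1$. By Lemma \ref{lem-relax}, $\rho^1=\rho_l$ for a.e.\ $t<t_1$, and $\rho(t)\equiv\rho_l\in\mathcal S$ for sufficiently negative $t$. For $t<t_1$ we have $\mu^-=0$, and $j^l(\rho^0)=0$ by \eqref{capcost}. Since $f\ge f(\rho_l)$ exactly on $[\rho_l,b]$, formula \eqref{jr} gives
\[
j^r(\rho_l)=\int_a^b\big(f(v)-f(\rho_l)\big)\,d\nu=\frac d{dt}U(t,1).
\]
Therefore $J^*_{(t,t_1)}=U(t_1,1)-U(t,1)\le N(t_1)-N(t)$. This proves \eqref{goal}, and Theorem \ref{main} for $\rho_l<\rho_r$.

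\section{The case $\rho_l\ge\rho_r$}\label{sec-fan}

\subsection{Analysis of entropy production}

Now $b\le a$. Define
\[
M_v(t)=\min_{x\in[0,1]}H_v(t,x),\qquad N(t)=-\int_b^aM_v(t)\,\nu(dv).
\]

\begin{lemma}\label{lem-levels}
With this $N$, we again have $S[\rho(t)]=A(t)+N(t)+\mathrm{const}$. Hence \eqref{balance} holds.
\end{lemma}

\begin{proof}
Let $F$ be as in the definition of $S$. Then $\bar F$ is nondecreasing with values in $[b,a]$, so $\{x:\bar F(x)<v\}$ is an interval with endpoints $0$ and $y_v$, say. By \eqref{psi} and Fubini's theorem,
\[
\int_0^1\psi(\rho(t),F)\,dx=\int_0^1\psi(\rho(t),\rho_r)\,dx-\int_b^a\big[H_v(t,y_v)-H_v(t,0)\big]\,\nu(dv).
\]
This is at most $A(t)+N(t)+\kappa(\rho_r)$. The smallest minimum point $y^*_v$ of $H_v(t,\cdot)$ is nondecreasing in $v$. So equality holds for $\bar F(x)=\inf\{v\in[b,a]:y^*_v>x\}$, with $\inf\emptyset=a$.
\end{proof}

\subsection{$S\le V$}

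Let $\rho\in\mathcal W$, $s<t$ and $v<\rho^*$. From a minimum point of $H_v(t,\cdot)$, follow the line of velocity $f'(v)>0$ backward in time. If it reaches time $s$ inside $[0,1]$, then $M_v(t)\ge M_v(s)$ by (M). Otherwise it meets $x=0$ at a time $\tau\in[s,t]$, and
\[
M_v(t)\ge H_v(\tau,0)=H_v(s,0)-\int_s^\tau\big(f(\rho^0)-f(v)\big).
\]
In both cases
\[
M_v(s)-M_v(t)\le\int_s^t\big(f(\rho^0)-f(v)\big)^+d\tau .
\]
For $v>\rho^*$ the same bound holds with $\rho^1$ in place of $\rho^0$. Integrate over $v\in(b,a)$, and compare with the first terms of \eqref{jl} and \eqref{jr}. This gives $N(t)-N(s)\le J^*_{(s,t)}$. The inequalities $S\le V\le V_T$ follow as at the end of Subsection \ref{sub-lower}.

\subsection{$S\ge V$ and existence of a minimizer}

Let $H(0,x)=\int_0^xu$, which determines the numbers $M_v(0)$. Define the convex function
\[
E(t,x)=\max_{v\in[b,a]}\big\{M_v(0)+vx-f(v)t\big\},\qquad t\le0 .
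\]
Then $E(0,\cdot)\le H(0,\cdot)$. The map $v\mapsto M_v(0)$ is concave, so for $t<0$ the maximizer $G(t,x)$ is unique and continuous. Thus $E$ is the height function of the weak solution $G$. Since $M_v(0)$ is nonincreasing in $v$ and $M_v(0)+v$ is nondecreasing,
\begin{equation}\label{Gbound}
G(t,0)\le b\vee\rho^*,\qquad G(t,1)\ge a\wedge\rho^* .
\end{equation}
Let $\rho$ be the backward solution ending at $u$ with capacities
\[
C_0(t)=f\big(G(t,0)\wedge\rho^*\big),\qquad C_1(t)=f\big(G(t,1)\vee\rho^*\big).
\]
Lemma \ref{lem-comp} gives $H\ge E$. In particular, $M_v(t)\ge M_v(0)$ for $v\in[b,a]$ and $t<0$.

\medskip\noindent\textbf{The action.}
We have $I=J$ and $\mu^-=0$. By \eqref{capcost}, \eqref{Gbound} and $b\le G\le a$,
\[
j^l(\rho^0(\tau))\le\int_{\{b<v<a\wedge\rho^*\}}\big(f(G(\tau,0))-f(v)\big)^+\,\nu(dv).
\]
We claim that, for $b<v<a\wedge\rho^*$,
\begin{equation}\label{claim}
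\int_t^0\big(f(G(\tau,0))-f(v)\big)^+d\tau\le M_v(t)-M_v(0).
\end{equation}
The function $e(\tau)=E(\tau,0)+f(v)\tau$ is convex, satisfies $e\ge M_v(0)$, and has derivative $f(v)-f(G(\tau,0))$. So the left side of \eqref{claim} equals $e(t)-\min_{[t,0]}e$. If $G(t,0)<v$, then $e'(t)>0$ and the left side is $0$. If $G(t,0)\ge v$, then $E(t,x)-vx$ is nondecreasing in $x$, by convexity. Hence $M_v(t)\ge e(t)$, and \eqref{claim} holds again.

By reflection, the levels $b\vee\rho^*<v<a$ bound $\int_t^0j^r(\rho^1)\,d\tau$ in the same way. Integrating over $v$,
\[
J^*_{(t,0)}\le\int_b^a\big[M_v(t)-M_v(0)\big]\,\nu(dv)=N(0)-N(t),
\]
which is \eqref{goal}. It remains to identify the behaviour of $\rho(t)$ as $t\to-\infty$.

\medskip\noindent\textbf{Outside the MC phase.}
By reflection we may assume $\rho_l<\rho^*$, so that $b>\rho^*$ and $\st=\rho_l$. Then $C_0=f(\rho^*)$. For $t\le1/f'(b)$, the function $v\mapsto M_v(0)+v-f(v)t$ is nonincreasing on $[b,a]$. So for such $t$ we have $G(t,1)=b$ and $C_1=f(\rho_l)$. Lemma \ref{lem-relax} shows that $\rho(t)\equiv\rho_l$ for sufficiently negative $t$.

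\medskip\noindent\textbf{In the MC phase.}
Here $\st=\rho^*\in[b,a]$, so $H_{\rho^*}\ge M_{\rho^*}(0)$. Therefore
\[
\int_t^0\!\!\int_0^1\big[f(\rho^*)-f(\rho)\big]\,dx\,d\tau=\int_0^1\big[H_{\rho^*}(0,x)-H_{\rho^*}(t,x)\big]\,dx
\]
stays bounded as $t\to-\infty$. It follows that $\rho(t_n)\to\rho^*$ in $L^1$ along some sequence $t_n\to-\infty$, and so $S[\rho(t_n)]\to0$. We have proved both inequalities between $J^*_{(t,0)}$ and $N(0)-N(t)$. By \eqref{balance}, $S[\rho(t)]=S[u]-J_{(t,0)}$, which is monotone in $t$. Hence $S[\rho(t)]\to0$, and \eqref{coercive} gives $\rho(t)\to\rho^*$ in $L^1$. Thus $\rho\in\mathcal R[u]$, and Theorem \ref{main} is proved. \hfill$\square$

\end{document}
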